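\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{subsection}
\newcommand{\opH}{\operatorname{H}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\E}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ul}{\mathfrak{u}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\ta}{\tilde{\alpha}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Sharp vanishing ranges]{Sharp vanishing ranges for the cohomology of finite groups of Lie type}
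\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a simply connected Chevalley or Steinberg group over the field with $q=p^r$ elements, and let $k$ be an algebraically closed field of characteristic $p$. For every root system, every $r$, and every prime $p$ larger than the Coxeter number $h$, we find the least $D>0$ with $\opH^D(\Gamma,k)\neq0$ and compute this group. Outside an explicit list, $D=r(2p-3)$ and the dimension is the number of root lengths. This settles the cases left open by Bendel, Nakano and Pillen for $p>h$, among them $F_4$ and $G_2$. For split simply laced adjoint groups and any odd prime, we show that $D=r(2p-3)$ exactly when $p\geq h$. As a consequence, $\opH^{r(2p-3)}(GL_n(\Fq),k)$ is determined for all $n$ and $q$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $k$ be an algebraically closed field of characteristic $p>0$. Let $G$ be a simple, simply connected algebraic group over $k$, split over $\mathbb F_p$, with Frobenius map $F$ and Coxeter number $h$. Fix a graph automorphism $\sigma$ of $G$, put $q=p^r$, and let $\Gamma$ be the group of fixed points of $F^r\sigma$. For $\sigma=1$ this is the Chevalley group $G(\Fq)$. The ring $\opH^\bullet(\Gamma,k)$ is known only in very small rank. We consider the first two questions one can ask about it.

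\smallskip\noindent
(1.1.1) The Sharp Bound: What is the least $D>0$ with $\opH^D(\Gamma,k)\neq0$?

\smallskip\noindent
(1.1.2) The First Cohomology: What is the dimension of $\opH^D(\Gamma,k)$?

\smallskip
Lower bounds for $D$ go back to Quillen \cite{Q}, Friedlander \cite{F} and Hiller \cite{Hi}. Friedlander and Parshall \cite{FP} proved that $GL_n(\Fq)$ has no cohomology in positive degrees below $r(2p-3)$. For $p>h$, Bendel, Nakano and Pillen \cite{BNP1} showed that $D\geq r(p-2)$ for $G(\Fq)$, a bound they later extended to small primes \cite{BNP3}. They also answered both questions in type $C_n$, and in type $A_n$ when $r=1$ or $p>2h$. In \cite{BNP2}, again for $p>h$, they found $D$ in type $D_n$, in type $E_n$ apart from $E_6$ with $p=17,19$, in type $B_n$ when $r=1$, and for simply laced adjoint groups. Types $F_4$ and $G_2$ remained open even for $r=1$; see the survey \cite[Section 6]{Be}.

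Sprehn \cite{Sp1} constructed a non-zero class in $\opH^{r(2p-3)}(G(\Fq),k)$ for every split reductive group with $p\geq h$. In \cite{Sp2} he computed this group for $GL_n(\Fq)$ and all $n$, provided that $r=1$ or $p=2$.

\subsection{}
Our main result answers (1.1.1) and (1.1.2) for all $p>h$. Write $SL_N^+=SL_N$ and $SL_N^-=SU_N$.

\begin{thmA}
Assume that $p>h$. Then $D=r(2p-3)$, and $\dim\opH^D(\Gamma,k)$ is the number of root lengths of $G$, except in the following cases.
\[
\begin{array}{l|l|c|c}
\Gamma&\text{\rm condition}&D/r&\dim\opH^D(\Gamma,k)\\ \hline
C_n,\ n\geq1&&p-2&1\\
SL_{p-1}(q)&p\geq5&p-2&2\\
SL_3^\pm(q)&3\mid q\mp1&2p-6&2\\
SL_4^\pm(q)&\Gamma\neq SL_4(5^r)&2p-6&1\\
SL_5^\pm(q)&p=7,\ 5\mid q\mp1&8&4\\
SU_6(q)&p=7&9&1\\
SL_9^\pm(q)&p=11,\ 9\mid q\mp1&56/3&6\\
B_3,\ B_4&&2p-8&1\\
B_5,\ B_6&p\leq13&3p-18&1\\
D_4&\sigma=1&2p-8&3\\
D_n\ (n\geq5),\ {}^2D_n\ (n\geq4)&&2p-2n&1\\
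E_6&\sigma=1,\ p=13&16&2\\
E_7&p=19,\,23&3p-30&1
\end{array}
\]
\end{thmA}

In particular, $F_4(q)$ and $G_2(q)$ have $D=r(2p-3)$ and $\opH^D\cong k\oplus k$ whenever $p>h$. The second theorem applies to small primes as well.

\begin{thmB}
Let $G$ be simply laced and of adjoint type, and let $p$ be odd. Then $\opH^i(G(\Fq),k)=0$ for $0<i<r(2p-3)$, and
\[
\opH^{r(2p-3)}(G(\Fq),k)\cong\begin{cases}k&\text{if }p\geq h,\\0&\text{if }p<h.\end{cases}
\]
\end{thmB}

This removes the restriction on $r$ from Sprehn's result on $GL_n(\Fq)$. We do not determine $D$ for $p<h$. That problem remains open, and Theorem B shows that its answer must take a different form.

\subsection{}
The starting point is the filtration of $\ind_\Gamma^Gk$ from \cite{BNP1}. Applied to the group $G^r$, it expresses the cohomology of each section as a tensor product along a cycle of $r$ dominant weights. In types $B_n$, $F_4$ and $G_2$ one must also account for cancellation between sections. The main new step is that the first connecting maps respect the tensor decomposition. They define one complex for each dominant weight, and these complexes can be analyzed with translation functors and tilting modules.

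Section 2 constructs the complexes, and Section 3 collects degree bounds. Theorem A is proved in Sections 4--6, one coset of the root lattice at a time. Type $C_n$, including $A_1$ and $B_2$, is \cite[Theorem 5.4]{BNP1} and is excluded from those sections. Theorem B is proved in Section 7.

\section{Complexes Attached to the Induction Functor}

\subsection{Notation.}\label{not}
Conventions are those of \cite{Jan}, with Bourbaki's numbering and coordinates $\ep_i$. The Borel subgroup $B=TU$ corresponds to the negative roots, and $\ul$ and $\g$ are the Lie algebras of $U$ and $G$. The root lattice is $Q$, the highest root is $\ta$, and the highest short root is $\al_0$. Induced, Weyl and indecomposable tilting modules are written $H^0(\la)$, $V(\la)$ and $T(\la)$. If $X$ has a good filtration, put $[X:\la]=\dim\Hom_G(V(\la),X)$, and let this be $0$ when $\la$ is not dominant.

Until Section 7 we assume that $p>h$. Then $S=S^\bullet(\g^*)$ has a good filtration, and $S^j$ is tilting for $j<p$.

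For $w\in W$ and $\mu$ dominant, set
\[
\Phi(w)=\{\be>0\mid w^{-1}\be<0\},\qquad \Phi_\mu=\{\be\mid\pr{\mu}{\be^\vee}>0\}.
\]
The sum of the $\ell(w)$ roots in $\Phi(w)$ is $-w\cdot0$. The weight $p\mu+w\cdot0$ determines $\mu$ and $w$, and it is dominant exactly when $\Phi(w)\subseteq\Phi_\mu$. Let $W^\mu$ be the set of such $w$. Its longest element $w_\mu$ has $\Phi(w_\mu)=\Phi_\mu$, and we put $\la_\mu=p\mu+w_\mu\cdot0$. If $\mu$ is minuscule, then $\la_\mu=(p-h)\mu$.

For $\nu$ dominant let $M^\nu=\bigoplus_jM^\nu_j$, where $M_j^\nu=\ind_B^G(S^j(\ul^*)\otimes\nu)$. This is the space of sections of a line bundle on the Springer resolution of the nilpotent cone $\mathcal N$. Hence it is a finitely generated torsion-free $k[\mathcal N]$-module of rank one. By \cite{AJ,KLT}, the line bundle has no higher cohomology, $M^\nu$ has a good filtration, and
\begin{equation}\label{KLT}
\opH^{i}(G_1,H^0(p\nu+w\cdot0))^{(-1)}\cong M^\nu_{(i-\ell(w))/2}\qquad(w\in W^\nu).
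\end{equation}
All other $H^0(\la)$ have no $G_1$-cohomology. The isomorphism comes from restriction to $B_1$, so it is linear over $\opH^\bullet(G_1,k)^{(-1)}=k[\mathcal N]$. It follows \cite[3.1, 3.2]{BNP1} that restriction to $G_1$ gives
\begin{equation}\label{ext}
\Ext^i_G(V(\la)^{(1)},H^0(p\nu+w\cdot0))\cong\Hom_G(V(\la),M^\nu_{(i-\ell(w))/2}).
\end{equation}
If $[M_j^\nu:\la]\neq0$, then $\la-\nu$ is a sum of $j$ positive roots.

\subsection{The Complex $C_\mu$.}\label{cx}
Suppose that $p\mu'+w'\cdot0\uparrow p\mu+w\cdot0$ and that the two weights differ. Then either $\mu'<\mu$, or $\mu'=\mu$ and $\ell(w')>\ell(w)$. It is enough to check this for a single reflection $s_{\be,np}$ with $\be>0$ and $\pr{p\mu+w\rho}{\be^\vee}>np$. There $w'=s_\be w$ and $\mu'=\mu-(\pr{\mu}{\be^\vee}-n)\be$. Moreover $\pr{\mu}{\be^\vee}\geq n$, and equality forces $w^{-1}\be>0$.

By the strong linkage principle, a module $X$ with a good filtration therefore has a functorial subquotient $\gr_\mu X$ made up of its sections $H^0(p\mu+w\cdot0)$, $w\in W^\mu$. This subquotient is filtered by $\ell(w)$, with the largest length at the bottom.

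Apply this to the left regular action on $k[G]$. One obtains a $G\times G$-module $A_\mu$ such that $\gr_\mu X\cong(A_\mu\otimes X)^G$, with invariants taken for the right action. By \cite[II.4.20]{Jan}, the layers of $A_\mu$ are
\[
\bigoplus_{w\in W^\mu,\ \ell(w)=a}H^0(p\mu+w\cdot0)\otimes V(p\mu+w\cdot0)^*.
\]
Put $C_\mu^a=\bigoplus_{\ell(w)=a}V(p\mu+w\cdot0)^*$. By \eqref{KLT}, the $G_1$-cohomology of the $a$th layer for the left action is $M^\mu\otimes C_\mu^a$.

The connecting map $M^\mu\otimes C^a_\mu\to M^\mu\otimes C_\mu^{a+1}$ is $k[\mathcal N]$-linear and preserves the grading of $M^\mu$. Since $M^\mu$ is torsion-free of rank one, its endomorphisms of degree zero form a finite-dimensional domain over $k$, so they are scalars. Hence the connecting map is $1\otimes\partial$ for a $G$-homomorphism $\partial$. This makes $C_\mu$ a complex of $G$-modules.

Let $\E^\bullet_\mu(X)$ be the $G$-hypercohomology of $C_\mu\otimes X$. If $X$ has a good filtration, this is the cohomology of $(C_\mu\otimes X)^G$. If $X$ is graded, we give $\E^a_\mu(X_j)$ the \emph{degree} $a+2j$, and similarly for cochains. Define
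\[
K(\mu,\nu)=(C_\mu\otimes M^\nu)^G,\qquad E(\mu,\nu)=\E^\bullet_\mu(M^\nu).
\]
Thus a pair $(w,j)$ contributes $[M^\nu_j:p\mu+w\cdot0]$ to the dimension of $K(\mu,\nu)$ in degree $\ell(w)+2j$. Let $c_0(\mu,\nu)\leq c(\mu,\nu)$ be the least degrees in which $K(\mu,\nu)$ and $E(\mu,\nu)$ are non-zero. Both are infinite unless $\nu\equiv p\mu$ modulo $Q$.

\subsection{Cycles of Weights.}\label{cyc}
A \emph{cycle} is a sequence $\mu_1,\dots,\mu_r$ of non-zero dominant weights with $\mu_{t+1}\equiv p\mu_t$ modulo $Q$ for $1\leq t\leq r$, where $\mu_{r+1}=\sigma\mu_1$. Its \emph{coset} is $\chi=\mu_1+Q$. Note that $q\chi=\sigma\chi$. Put
\[
K_\chi=\bigoplus\ \bigotimes_{t=1}^rK(\mu_t,\mu_{t+1}),\qquad E_\chi=\bigoplus\ \bigotimes_{t=1}^rE(\mu_t,\mu_{t+1}),
\]
where the sums run over the cycles with coset $\chi$.

\begin{prop}
For $i>0$ there is a decomposition $\opH^i(\Gamma,k)=\bigoplus_{\chi\in X(T)/Q}\opH^i_\chi$ with the following properties.
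\begin{itemize}
\item[(a)] $\dim\opH^i_\chi\leq\dim E_\chi^i\leq\dim K_\chi^i$.
\item[(b)] Let $d$ be the least degree of $K_\chi$. Suppose that all contributions to $K_\chi^d$ have, for every $t$, $w=w_{\mu_t}$ and $\mu_t$ minuscule or equal to $\al_0$. Then $\opH^d_\chi\cong K^d_\chi$.
\end{itemize}
\end{prop}

\begin{proof}
View $\Gamma$ as the fixed points on $\mathbf G=G^r$ of the map
\[
\mathbf F(g_1,\dots,g_r)=(Fg_2,\dots,Fg_r,F\sigma g_1).
\]
As in \cite[2.3, 2.4]{BNP1}, the Lang map gives $\opH^i(\Gamma,k)\cong\opH^i(\mathbf G,k[\mathbf G])$, where $g$ acts by left translation by $g$ and right translation by $\mathbf Fg$. The sections of $k[\mathbf G]=k[G]^{\otimes r}$ are indexed by tuples of dominant weights $\la_t$. By the K\"unneth formula, the cohomology of a section is
\begin{equation}\label{kun}
\bigotimes_{t=1}^r\Ext^\bullet_G(V(\la_t)^{(1)},H^0(\la_{t+1})),\qquad\la_{r+1}=\sigma\la_1.
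\end{equation}
Central characters give the decomposition by $\chi$. We may discard the blocks of $k[G]$ that have no $G_1$-cohomology. The sections with some $\la_t=0$ form a submodule whose only cohomology is $\opH^0$, and we factor it out.

What remains is filtered by the modules $A_{\mu_1}\otimes\dots\otimes A_{\mu_r}$ with all $\mu_t\neq0$. Filter such a module by total length. By \eqref{ext}, the first page of the spectral sequence for $\mathbf G$ consists of the $\mathbf G$-invariants in the first page for the Frobenius kernel $\mathbf G_1$. This kernel acts by left translation only. So by Section \ref{cx} its first page, together with the differential, is the tensor product of the complexes $M^{\mu_t}\otimes C_{\mu_t}$. Taking invariants gives the tensor product of the complexes $K(\mu_t,\mu_{t+1})$. The second page is therefore $\bigotimes_tE(\mu_t,\mu_{t+1})$, which proves (a).

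In (b), each $\la_{\mu_t}$ is minimal for $\uparrow$ among the non-zero dominant weights. So the direct sum of the contributing sections is a submodule. The quotient has no cohomology in degrees $\leq d$, and (b) follows.
\end{proof}

The sum of $c(\mu,\nu)$, or of $c_0(\mu,\nu)$, around a cycle does not change if one adds $\phi(\nu)-\phi(\mu)$ to each term, where $\phi$ is any $\sigma$-invariant function. As in \cite[4.3, 6.14]{BNP1}, this lets us estimate one term at a time.

\subsection{Translation Functors and Tilting Modules.}\label{tilt}
Put $V=H^0(\al_0)$. This module is simple and tilting, because $\al_0$ lies in the closure of the lowest alcove.

\begin{lem}
Let $\mu,\la,\xi\in Q$ be dominant.
\begin{itemize}
\item[(a)] $\E^\bullet_\mu(T(\la))=0$ unless $\la=\la_\nu$ for some $\nu\geq\mu$. Moreover, $\E^a_\mu(T(\la_\mu))$ is $k$ for $a=|\Phi_\mu|$ and zero otherwise.
\item[(b)] $\E^a_\mu(H^0(\xi)\otimes V)$ is $k$ if $\xi=p\mu+w\cdot\al_0$ with $w\in W^\mu$ of length $a$, and zero otherwise.
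\end{itemize}
\end{lem}

\begin{proof}
Let $X$ be finite-dimensional, with a good filtration and with weights in $Q$. We first show that
\begin{equation}\label{acyc}
\Ext_G^\bullet(V(\mu)^{(1)},X)=0\text{ for all }\mu\in Q\quad\Longrightarrow\quad\E^\bullet_\mu(X)=0\text{ for all }\mu\in Q.
\end{equation}
The length filtration gives a spectral sequence with second page $\Hom_G(V(\mu),M^\nu)\otimes\E^\bullet_\nu(X)$, converging to $\Ext^\bullet_G(V(\mu)^{(1)},\gr_\nu X)$. The first factor vanishes unless $\nu\leq\mu$, and it is $k$ for $\nu=\mu$. So if $\mu$ is minimal with $\E^\bullet_\mu(X)\neq0$, then $\Ext^\bullet_G(V(\mu)^{(1)},X)\cong\E^\bullet_\mu(X)\neq0$. This proves \eqref{acyc}.

(a) We may assume that $\la=p\nu+w\cdot0$ with $\nu\geq\mu$, since otherwise there are no cochains. If $w\neq w_\nu$, choose a simple reflection $s\in W$ with $w<ws\in W^\nu$. Then $T(\la)$ is a translate of a module on the $s$-wall \cite[II.E.11]{Jan}. Translation onto that wall kills every $L(p\eta)$ with $\eta\in Q$ \cite[II.7.15]{Jan}, so it kills $V(\mu)^{(1)}$. By adjunction, \eqref{acyc} applies. For $\la=\la_\mu$ the cochain complex is one-dimensional.

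(b) The composition factors of $V^*\otimes V(\mu)^{(1)}$ have the form $L(\al_0+p\eta)$ with $\eta\in Q$. So \eqref{acyc} applies to $H^0(\xi)\otimes V$ unless $\xi$ is linked to $\al_0$. In that case the principal block component of $H^0(\xi)\otimes V$ is $T_{\al_0}^0H^0(\xi)$. It has one section $H^0(x\cdot0)$ for each $x$ in the affine Weyl group with $x\cdot\al_0=\xi$ \cite[II.7.13]{Jan}.
\end{proof}

\subsection{Syzygies.}\label{syz}
Regard $M^\nu$ as an $S$-module, and put $Y^\nu_{ij}=\Tor_i^S(M^\nu,k)_j$.

\begin{lem}
\begin{itemize}
\item[(a)] $Y^\nu_{00}=H^0(\nu)$, and every other non-zero $Y^\nu_{ij}$ has $2j-i\geq1$. All composition factors of $Y^\nu_{ij}$ have highest weight $\leq\nu$.
\item[(b)] In each degree, $\dim E(\mu,\nu)$ is at most the dimension of $\bigoplus_{i,j}\E^\bullet_\mu(S\otimes Y^\nu_{ij})$, where the degrees in the $(i,j)$ summand are raised by $2j-i$.
\item[(c)] $[M_j^\nu:\la]\leq[S^j\otimes H^0(\nu):\la]$.
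\item[(d)] Let $e$ be the least integer with $[S^e:\al_0]\neq0$. Then $Y^{\al_0}_{ij}$ is a direct sum of copies of $V$ and $k$, and $k$ occurs only if $2j-i\geq2e-1$.
\end{itemize}
\end{lem}

\begin{proof}
By \cite[5.1.2]{We} and the vanishing of higher cohomology,
\[
Y^\nu_{ij}\cong R^{j-i}\ind_B^G(\Lambda^j(\g/\ul)^*\otimes\nu).
\]
If $\eta$ is a weight of $\Lambda^j(\g/\ul)^*$, then $\rho+\eta$ is a weight of $V(\rho)$. Hence $u\cdot(\nu+\eta)\leq\nu$ for all $u\in W$, and (a) follows from strong linkage.

Filter the Koszul resolution $S\otimes\Lambda^\bullet(\g^*)\otimes M^\nu$ of $M^\nu$ by the degree in $S$. The associated graded complex has homology $S\otimes Y^\nu_{ij}$ in homological degree $i$. This gives (b).

The multiplicities in (c) depend only on characters, so we may work in characteristic zero. There $Y^\nu_{0j}$ is a quotient of $M_j^\nu$, whose constituents have highest weights $>\nu$ when $j>0$. By (a), $M^\nu$ is generated in degree zero (cf.\ \cite{Br}), which proves (c).

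The first claim of (d) follows from (a). Choose a trivial summand of some $Y^{\al_0}_{ij}$ with $2j-i$ minimal. The filtration above gives a spectral sequence from $\bigoplus(S\otimes Y^{\al_0}_{ij})^G$ to $\opH^\bullet(G,M^{\al_0})=0$, and its differentials raise the degree in $S$. Our summand, placed in $S$-degree zero, must therefore map non-trivially to a subquotient of $(S^m\otimes Y^{\al_0}_{i-1,j-m})^G$ for some $m\geq1$. By minimality, $Y^{\al_0}_{i-1,j-m}$ is a sum of copies of $V$, so $m\geq e$. Now $2(j-m)-(i-1)\geq0$ gives the claim.
\end{proof}

\section{Degree Bounds}

The multiplicities in this section depend only on characters, and we compute them in characteristic zero.

\subsection{Admissible Coweights.}\label{adm}
Call a coweight $\tau$ \emph{admissible} if $[S^j:\xi]\neq0$ implies $\pr{\xi}{\tau}\leq2j$. This certainly holds if $\pr{\be}{\tau}\leq2$ for all roots $\be$. Set
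\[
\|\nu\|_\tau=\max_{u\in W}\pr{u\nu}{\tau},\qquad n_\tau=\sum_{\be>0}\max(\pr{\be}{\tau}-1,\,0),
\]
and abbreviate $\|\nu\|_{\ta^\vee}$ to $|\nu|$.

Let $\tau$ be admissible and $\la=p\mu+w\cdot0$. If $[S^j\otimes H^0(\nu):\la]\neq0$, then $\pr{\la}{\tau}\leq2j+\|\nu\|_\tau$. Hence
\begin{equation}\label{main}
\ell(w)+2j\ \geq\ p\pr{\mu}{\tau}-\|\nu\|_\tau-\sum_{\be\in\Phi(w)}(\pr{\be}{\tau}-1)\ \geq\ p\pr{\mu}{\tau}-\|\nu\|_\tau-n_\tau.
\end{equation}
By Lemma \ref{syz}(c), the right side is a lower bound for $c_0(\mu,\nu)$. If it is attained, then $\pr{\la}{\tau}=2j+\|\nu\|_\tau$. In that case $\Phi(w)$ also contains every positive root with $\pr{\be}{\tau}>1$ and none with $\pr{\be}{\tau}<1$.

When $\tau$ is dominant, write $\g=\bigoplus\g_i$ for the grading by $\tau$. Let $L$ be the Levi subgroup with Lie algebra $\g_0$, and let $V_L(\la)$ denote its simple modules.

\begin{lem}
Let $\tau$ be dominant with $\pr{\ta}{\tau}\leq2$, and suppose that $\pr{\la-\nu}{\tau}=2j$. Then $[M_j^\nu:\la]$ is the multiplicity of $V_L(\la)$ in $S^j(\g_2)\otimes V_L(\nu)$.
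\end{lem}

\begin{proof}
One has $[M^\nu_j:\la]=\sum_u(-1)^{\ell(u)}P_j(u\cdot\la-\nu)$, where $P_j$ counts expressions as a sum of $j$ positive roots \cite[3.8]{AJ}. If the term for $u$ is non-zero, pairing with $u\tau$ gives $\pr{\nu+\rho}{\tau}\leq\pr{\nu+\rho}{u\tau}$. Hence $u\tau=\tau$, and all $j$ roots lie in $\g_2$. What remains is the multiplicity formula for $L$.
\end{proof}

\subsection{Restriction to a Slodowy Slice.}\label{slice}
Let $\gamma$ be a dominant root with $\pr{\ta}{\gamma^\vee}\leq2$, and take $\tau=\gamma^\vee$. Let $x,y$ be root vectors for $\gamma,-\gamma$. Let $\g^x$ be the centralizer of $x$, and let $L_y$ be the stabilizer of $y$ in $L$. Grade the ring $R$ of functions on $y+\g^x$ by giving the coordinates on $\g^x\cap\g_i$ degree $i+2$.

\begin{lem}
Restriction of functions embeds $\Hom_G(V(\xi),S^j)$ in $\Hom_{L_y}(V_L(\xi),R_\delta)$, where $\delta=2j-\pr{\xi}{\gamma^\vee}$.
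\end{lem}

\begin{proof}
The subspace $V_L(\xi)$ of $V(\xi)$ is stable under the parabolic subgroup $P$ with Lie algebra $\g_{\geq0}$. The set $P\cdot(y+\g^x)$ is dense in $\g$, since $[\g_{\geq0},y]+\g^x=[\g,y]+\g^x=\g$. This gives injectivity. The degree is read off from the action of $t^2\gamma^\vee(t)$, which fixes $y$.
\end{proof}

We need three cases. The table lists the generators of $R$ by their dimensions as modules for the identity component of $L_y$.
\[
\begin{array}{c|c|c|c|c|c}
\Phi&\gamma&L_y^\circ&\text{degree }2&\text{degree }3&\text{degree }4\\ \hline
G_2&\ta&SL_2&\mathfrak{sl}_2&4&1\\
F_4&\ta&Sp_6&\mathfrak{sp}_6&14\text{, of highest weight }(1,1,1)&1\\
F_4&\al_0&Spin_6&\mathfrak{so}_6&4\oplus4^*&6\oplus1
\end{array}
\]

\subsection{Further Inequalities.}\label{ineq}
In type $B_n$, a dominant $\xi\in Q$ is a partition. If its size is even, put $\xi^\sharp=\xi$. Otherwise let $\xi^\sharp$ be obtained by replacing the first column, of length $l$ say, by a column of length $2n+1-l$.

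\begin{lem}
\begin{itemize}
\item[(a)] In type $B_n$, $[S^j:\xi]\neq0$ implies $j\geq\xi_1^\sharp+\xi_3^\sharp+\xi_5^\sharp+\cdots$. If equality holds and $\xi^\sharp_{2i-1}\neq\xi^\sharp_{2i}$ for at most one $i$, then $[S^j:\xi]\leq1$.
\item[(b)] The following coweights are admissible: $\ep_1+\dots+\ep_{n-1}+2\ep_n$ in type $B_n$ with $n$ odd; $2\al_1^\vee+2\al_2^\vee$ in type $G_2$; $4\om_1^\vee-2\om_2^\vee$ in type $A_2$; and $4\om_1^\vee-2\om_6^\vee$ in type $E_6$.
\end{itemize}
\end{lem}

\begin{proof}
(a) We use classical invariant theory \cite{Ho}. As a $GL_{2n+1}$-module, $S^j$ is the sum of the Schur modules $S_\kappa$, where $\kappa$ has size $2j$ and columns of even length. Since $-1$ acts trivially, a constituent $\xi$ belongs to the $O_{2n+1}$-module labelled by $\xi^\sharp$. The multiplicity of that module in $S_\kappa$ is at most the sum of the Littlewood--Richardson coefficients $c^\kappa_{\xi^\sharp,\pi}$ over partitions $\pi$ with even rows. So $\xi^\sharp\subseteq\kappa$, while $j=\kappa_1+\kappa_3+\cdots$. In the stated case of equality, $\kappa$ is determined and $\kappa/\xi^\sharp$ has at most one row.

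(b) Type $B_n$ follows from (a). In type $G_2$, the $SL_2$-weights of $R_\delta$ are at most $\delta$. For $\xi=a\om_1+b\om_2$, Lemma \ref{slice} thus gives $a\leq2j-a-2b$.

In types $A_2$ and $E_6$, grade $\g$ by $\om_1^\vee$. By \cite{Sch}, each highest weight of $S^m(\g_1)$ is a sum of $m$ roots, taken from $\{\ta\}$ in type $A_2$ and from $\{\ta,\ \al_1+\al_3+\al_4+\al_5+\al_6\}$ in type $E_6$. These roots pair to $2$ with the given coweight. All weights of $\g_0\oplus\g_{-1}$ pair to at most $2$. Finally, a highest weight of $S^m(\g_1)\otimes S^{j-m}(\g_0\oplus\g_{-1})$ is a highest weight of the first factor plus a weight of the second.
\end{proof}

\section{The Root Lattice}

In this section all weights lie in $Q$.

\subsection{The Simply Laced Case.}\label{ade}
Taking $\tau=\ta^\vee$ in \eqref{main} gives $c_0(\mu,\nu)\geq p|\mu|-|\nu|-1$, as in \cite[3.4]{BNP1}. Equality requires
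\begin{equation}\label{eq}
\ta\in\Phi(w)\subseteq\Phi_{\ta}\quad\text{and}\quad p\mu+w\cdot0=j\ta+\nu.
\end{equation}
For $\mu=\nu=\ta$ this says that $w\cdot0$ is a non-zero multiple of $\ta$, that is, $w=s_{\ta}=w_{\ta}$. So in every type, $K(\ta,\ta)$ begins in degree $2p-3$, where it is one-dimensional by Lemma \ref{adm}.

\begin{prop}[cf.\ {\cite[Section 3]{BNP2}}]
If $\Phi$ is simply laced, then $\opH^i_Q=0$ for $0<i<r(2p-3)$, and $\opH_Q^{r(2p-3)}\cong k$.
\end{prop}

\begin{proof}
Every non-zero $\mu\in Q$ has $|\mu|\geq2$, so $K_Q$ vanishes below degree $r(2p-3)$. A contribution to that degree has all $|\mu_t|=2$ and satisfies \eqref{eq} at each step. For a simple root $\al$ orthogonal to $\ta$, this gives $p\pr{\mu_t}{\al^\vee}\leq\pr{\mu_{t+1}}{\al^\vee}$. Going around the cycle shows that all these numbers vanish. Hence every $\mu_t=\ta$, and Proposition \ref{cyc}(b) applies.
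\end{proof}

For the rest of the section, $\Phi$ is of type $B_n$ ($n\geq3$), $F_4$ or $G_2$. The generalized exponents of $V$ are $\{n\}$, $\{4,8\}$ and $\{3\}$. So the integer $e$ of Lemma \ref{syz}(d) is $n$, $4$ and $3$, respectively.

\subsection{The Weight $\ta$.}\label{long}

\begin{lem}
$\E^\bullet_{\ta}(S\otimes V)$ vanishes in degrees below $2p+2e-4$.
\end{lem}

\begin{proof}
By Lemma \ref{tilt}(b), we must bound $\ell(w)+2j$ when $\xi=p\ta+w\cdot\al_0$ has $[S^j:\xi]\neq0$. One has $\pr{w\cdot0}{\ta^\vee}\geq-\ell(w)-1$ and $\pr{w\al_0}{\ta^\vee}\geq-1$. It therefore suffices to show that $\delta=2j-\pr{\xi}{\ta^\vee}$ is at least $2e-2$.

\emph{Type $B_n$.} The vector $w(\rho+\al_0)$ is a signed permutation of $(n+\frac12,n-\frac32,\dots,\frac12)$. Let $u<v$ be the absolute values of its first two coordinates. Then $\xi$ has $n-u+\frac12$ rows, and
\[
\xi_3+\dots+\xi_n=2n-1-u-v,\qquad\xi_1-\xi_2=v\pm u-1.
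\]
With the upper sign $\xi$ has even size. With the lower sign it has odd size, and $\xi^\sharp$ has $2u$ more boxes. In both cases Lemma \ref{ineq}(a) gives $\delta\geq\xi_1-\xi_2+\sum_{i\geq3}\xi_i^\sharp=2n-2$.

\emph{Type $F_4$.} Replace the coordinates $(x_1,\dots,x_4)$ by $(x_1+x_2,\,x_1-x_2,\,x_3+x_4,\,x_3-x_4)$. The last three are then the standard coordinates for $Sp_6$, and $\rho=(8,3,2,1)$. The orbit of $\rho+\al_0$ consists of the signed permutations of $(9,4,2,1)$, $(8,5,3,2)$ and $(7,6,4,1)$. So the $Sp_6$-weight of $\xi$ is $(1)$, $(2,1,1)$, $(3,2)$, or a partition of size at least $6$. The highest weights in $R_{\leq5}$ are
\[
0,\quad(2),\quad(1,1,1),\quad(4),\quad(2,2),\quad(1,1),\quad(3,1,1),\quad(2,1).
\]
By Lemma \ref{slice}, $\delta\geq6$.

\emph{Type $G_2$.} The $SL_2$-weight of $\xi$ is $1$, $4$ or $6$. The highest weights in $R_{\leq3}$ are $0$, $2$ and $3$. So $\delta\geq4$.
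\end{proof}

\subsection{The Weight $\al_0$.}\label{short}

\begin{lem}
$\E^\bullet_{\al_0}(S\otimes V)$ vanishes in degrees below $2p-3$, and it has dimension at most one in degree $2p-3$.
\end{lem}

\begin{proof}
Put $X_j=S^j\otimes V$ and $\xi_w=p\al_0+w\cdot\al_0$. By Lemma \ref{tilt}(b), a spectral sequence converges to $\E^\bullet_{\al_0}(X_j)$ whose initial term in cohomological degree $a$ has dimension
\begin{equation}\label{ma}
m_a(j)=\sum_{w\in W^{\al_0},\ \ell(w)=a}[S^j:\xi_w].
\end{equation}

\emph{Type $B_n$.} There is one $w$ of each length $a\leq2n-1$. The partition $\xi_w^\sharp$ is $(p+1)$ for $a=0$. It is $(p-a,2,1^{a-1})$ for $0<a<2n-1$, and $(p-2n,1^{2n-1})$ for $a=2n-1$. Lemma \ref{ineq}(a) gives $a+2j\geq2p-1$ in the first two cases. In the last case it gives $a+2j\geq2p-3$, with multiplicity at most one at equality.

\smallskip
\emph{Type $F_4$.} Here $\al_0=\ep_1$, and we use Lemma \ref{slice} with $\gamma=\al_0$. Suppose that $[S^j:\xi_w]\neq0$. Let $n(w)$ be the number of roots of $\Phi(w)$ among $\ep_1$ and $\ep_1\pm\ep_i$. Then
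\[
\ell(w)+2j=2p-n(w)+\pr{w\al_0}{\al_0^\vee}+\delta.
\]
If $\al_0\notin\Phi(w)$, then $n(w)\leq3$ and $\pr{w\al_0}{\al_0^\vee}\geq0$. The degree then exceeds $2p-3$ unless $n(w)=3$ and $\delta=0$. But $\delta=0$ requires a $Spin_6$-fixed vector in $V_L(\xi_w)$, so $w(\rho+\al_0)$ must end in $(\frac32,\frac12)$. This forces $w\in\{1,s_{\ep_1-\ep_2}\}$, and then $n(w)\leq1$.

So we may assume that $\al_0\in\Phi(w)$. The other fourteen roots of $\Phi_{\al_0}$ form seven pairs, each summing to a positive multiple of $\al_0$. Hence $\ell(w)\geq8$, and only $j\leq p-6$ matters.

For such $j$ the tilting module $X_j$ has no summand $T(\la_\nu)$ with $\nu>\al_0$. For $\nu=\ta$, a summand would give a class in $\E^\bullet_{\ta}(S\otimes V)$ of degree $15+2j\leq2p+3$, contrary to Lemma \ref{long}. For the other $\nu$ one has $\pr{\la_\nu}{\al_0^\vee}\geq3p-22>2j+2$, so $\la_\nu$ is not a weight of $X_j$. By Lemma \ref{tilt}(a), $\E^a_{\al_0}(X_j)=0$ for $a\neq15$.

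There is one $w$ of each of the lengths $15$, $14$, $13$. The corresponding weights $\xi_w$ are
\[
(p-12,0,0,0),\qquad(p-11,1,1,1),\qquad(p-\tfrac{21}2,\tfrac32,\tfrac32,\tfrac12).
\]
The character $\al_0$ has order two on $L_y$, and $p-12$ is odd. The $Spin_6$-invariants in $R_{\leq5}$ are spanned by $1$, the Killing form of $\mathfrak{so}_6$, and the coordinate along $x$. All three are fixed by $L_y$. So $m_{15}(j)=0$ for $j<p-9$, which is the asserted vanishing.

Now let $j=p-9$. If $p=13$, then $m_{15}(j)=[S^4:\al_0]=1$. Suppose that $p\geq17$. The $Spin_6$-invariants in $R_6$ form a plane, so $m_{15}(j)\leq2$. The $Spin_7$-module of highest weight $(\frac32,\frac32,\frac12)$ contains no half-spin module of $Spin_6$, so $m_{13}(j)=0$. Since $\E_{\al_0}^{14}(X_j)=0$, it remains to show that $m_{14}(j)\geq1$.

Recall that $V(2\om_4)\subseteq S^2$ and $V(\om_2)\subseteq S^3$ \cite{De}, where $\om_4=\al_0$ and $\om_2=(2,1,1,0)$. The functions in $V_L(\om_2)$ are the components of a cubic map $A:\g\to\Lambda^2\mathbb C^7$ that is invariant under the unipotent radical of $P$. By Lemma \ref{slice}, $A$ restricts on the slice to a non-zero multiple of the projection onto $\mathfrak{so}_6=\Lambda^2\mathbb C^6$. Hence $A\wedge A\neq0$, which gives a highest weight vector of weight $(4,1,1,1)$ in $S^6$. Multiplying it by the $\frac{p-15}2$th power of the highest weight vector of $V(2\om_4)$ shows that $m_{14}(j)\geq1$.

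\smallskip
\emph{Type $G_2$.} Write $(a,b)$ for $a\om_1+b\om_2$, and use the admissible coweight $\tau=2\al_1^\vee+2\al_2^\vee$. For $\ell(w)=0,1$ one has $\xi_w=(p+1,0),(p-3,2)$, and these give degrees at least $2p-1$. So only $j\leq p-3$ matters.

For such $j$, $X_j$ has no summand $T(\la_\nu)$ with $\nu>\al_0$. This follows from Lemma \ref{long} if $\nu=\ta$, and from $\pr{\la_\nu}{\tau}\geq4p-10$ otherwise. Thus $\E^a_{\al_0}(X_j)=0$ for $a\neq5$, and $\dim\E^5_{\al_0}(X_j)$ is the multiplicity of $T(\la_{\al_0})$ as a summand of $X_j$.

The weight $\la_{\al_0}=(p-5,0)$ is the reflection of $0$ in the upper wall of the lowest alcove, so $T(\la_{\al_0})$ has a line of invariants. By Lemma \ref{tilt}(a) with $\mu=0$, the only other summands of $X_j$ with invariants are trivial. The multiplicity is therefore the dimension of the space $Z_j\subseteq X_j^G$ of invariants killed by all $G$-maps $X_j\to k$. Admissibility of $\tau$ gives $Z_j=0$ for $j<p-6$. The Laplacian $\Delta$ of the Killing form is $G$-equivariant, so it maps $Z_j$ to $Z_{j-2}$.

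Let $I_2,I_6$ be the basic invariants of $S$, and let $f$ span $X_3^G$. The elements $I_2^iI_6^lf$ with $2i+6l+3=j$ form a basis of $X_j^G$. Since $\dim\g=14$,
\[
\Delta(I_2^iI_6^lf)=4i(j-i+6)\,I_2^{i-1}I_6^lf+I_2^i\Delta(I_6^lf).
\]
For degree reasons the last term involves only powers of $I_6$ below the $l$th. So in a non-zero invariant killed by $\Delta$, the term with the largest $l$ satisfies $i(j-i+6)\equiv0$ modulo $p$.

For $j=p-6$ this forces $i=0$ and $3\mid p$, so $Z_{p-6}=0$. Also $Z_{p-5}=0$, since $p-5$ is even. For $j=p-4$ it forces $i\in\{0,2\}$, and $j$ determines $i$ modulo $3$. Hence $\dim Z_{p-4}\leq1$, as required.
\end{proof}

\subsection{Pairs of Dominant Roots.}\label{pairs}

\begin{prop}
\begin{itemize}
\item[(a)] $c(\al_0,\al_0)\geq2p-3$, and $E(\al_0,\al_0)$ has dimension at most one in degree $2p-3$.
\item[(b)] $c(\ta,\al_0)\geq2p+2e-4$.
\item[(c)] In type $G_2$, $c(\al_0,\ta)\geq2p-7$.
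\end{itemize}
\end{prop}

\begin{proof}
In types $B_n$ and $F_4$ the coweight $\tau=\al_0^\vee$ has $n_\tau=2e-1$. In type $G_2$ the coweight $\tau=2\al_1^\vee+2\al_2^\vee$ has $n_\tau=6=2e$. By \eqref{main} with $\nu=0$, $\E^\bullet_{\al_0}(S)$ vanishes below degree $2p-2e$. Likewise $\E^\bullet_{\ta}(S)$ vanishes below degree $2p-1$. Parts (a) and (b) now follow from Lemmas \ref{syz}, \ref{long} and \ref{short}.

For (c), each $Y_{ij}^{\ta}$ is a direct sum of copies of $k$, $V$ and $\g$. So it remains to show that $\E^\bullet_{\al_0}(S\otimes\g)$ vanishes in degrees $\leq2p-8$. In order of increasing length, the weights $p\al_0+w\cdot0$ are
\[
(p,0),\quad(p-2,1),\quad(p-5,2),\quad(p-6,2),\quad(p-6,1),\quad(p-5,0).
\]
A highest weight $(a,b)$ of $S^j\otimes\g$ has $j\geq a+b-2$. So only $j\leq p-5$ matters. For such $j$, the weight $\la_{\ta}=(0,p-3)$ does not occur, and neither does any other $\la_\nu$ with $\nu>\al_0$. By Lemma \ref{tilt}(a), a class of degree $\leq2p-8$ would come from a summand $T(\la_{\al_0})$ with $j=p-7$. But $(S^j\otimes\g)^G=0$ for even $j$, because the exponents of $G_2$ are odd.
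\end{proof}

\subsection{General Cycles.}\label{gen}

\begin{prop}
In types $B_n$, $F_4$ and $G_2$ one has $\opH^i_Q=0$ for $0<i<r(2p-3)$, and $\dim\opH_Q^{r(2p-3)}\leq2$.
\end{prop}

\begin{proof}
The constant cycles at $\ta$ and at $\al_0$ contribute nothing below degree $r(2p-3)$, and at most one dimension each in that degree. We show that all other cycles begin in larger degree. Put $d(\mu,\nu)=c(\mu,\nu)+\phi(\nu)-\phi(\mu)$, with $\phi$ chosen as follows.

\smallskip
\emph{Types $B_n$ and $F_4$.} Let $\|\nu\|=2\nu_1$ in type $F_4$, and $\|\nu\|=\max(2\nu_1,\ \nu_1+\nu_2+\nu_3)$ in type $B_n$. Put $\phi(\al_0)=\frac72-2e$, and $\phi(\nu)=\|\nu\|$ for $\nu\neq\al_0$. By \eqref{main} and Proposition \ref{pairs}, for $\nu\neq\al_0$,
\[
d(\al_0,\nu)\geq2p-\tfrac52,\qquad d(\ta,\al_0)\geq2p-\tfrac52,\qquad d(\ta,\nu)\geq2p-3.
\]
It suffices to show that $d(\mu,\nu)>2p-3$ for all $\nu$ when $\mu\neq\al_0,\ta$, that is, when $\|\mu\|\geq3$. Use the coweight $\tau=2\ep_1$ or $\ep_1+\ep_2+\ep_3$ that realizes $\|\mu\|$. If $\|\mu\|\geq4$, then $d(\mu,\nu)\geq4p-4e-\frac32>2p-3$.

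If $\|\mu\|=3$, then $n_\tau=h+3-2e<p$, and the claim is clear for $\nu\neq\al_0$. For $\nu=\al_0$ we get $d(\mu,\nu)\geq3p-h-\frac92\geq2p-\frac72$. So it is enough to see that \eqref{main} is not attained. By Lemma \ref{adm}, equality would force $\la=p\mu+w\cdot0$ to have $\la_3\leq1$ in type $B_n$, and $\la_4=0$ in type $F_4$. In fact $\la_3\geq p-2n+3$ in type $B_n$, and $\la_4\geq\frac p2-6$ in type $F_4$.

\smallskip
\emph{Type $G_2$.} Put $\phi(\al_0)=0$, $\phi(\ta)=\frac92$, and $\phi(\nu)=2|\nu|+3$ otherwise. Proposition \ref{pairs} shows that $d(\al_0,\ta)$ and $d(\ta,\al_0)$ are at least $2p-\frac52$. The coweights $\ta^\vee$ and $\tau=2\al_1^\vee+2\al_2^\vee$ give
\[
c(\mu,\nu)\geq p|\mu|-|\nu|-1,\qquad c(\mu,\nu)\geq p\pr{\mu}{\tau}-2|\nu|-6.
\]
Equality in the second bound requires $\ell(w)\geq4$.

For $\nu\neq\al_0,\ta$ these bounds give $d(\ta,\nu)>2p-3$ and $d(\al_0,\nu)\geq2p-3$. If $|\mu|\geq4$, the first gives $d(\mu,\nu)\geq4p-13>2p-3$. For the remaining weights $\mu=2\om_1,\,3\om_1,\,\rho$, the second gives $d(\mu,\nu)\geq4p-17\geq2p-3$. Here equality is possible only for $p=7$ and $\mu=\rho$. A non-constant cycle with all terms equal to $2p-3$ would thus have $p=7$ and a step with $c(\al_0,\rho)=2$. This contradicts $\ell(w)\geq4$.
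\end{proof}

\subsection{Two Independent Classes.}\label{two}

\begin{prop}
In types $B_n$, $F_4$ and $G_2$ one has $\dim\opH^{r(2p-3)}(\Gamma,k)\geq2$.
\end{prop}

\begin{proof}
We use Sprehn's classes \cite{Sp1}. Let $z\in\opH^{r(2p-3)}(\Fq,k)$ be a non-zero class invariant under $\Fq^\times$. A simple root $\al$ gives a homomorphism $B(\Fq)\to\Fq\rtimes\Fq^\times$. Let $z_\al$ be the transfer to $\Gamma$ of the pullback of $z$.

Let $X\in\g(\Fq)$ be non-zero and nilpotent. Since $p>h$, the exponential map \cite[Section 5]{Se} gives an embedding $t\mapsto\exp(tX)$ of $\Fq$ in $\Gamma$. Transfers from proper subgroups of an elementary abelian $p$-group vanish. So the double coset formula shows that $z_\al$ restricts to $n_\al(X)z$. Here $n_\al(X)$ counts the rational Borel subalgebras that contain $X$ and in which the $\al$-coordinate of $X$ is non-zero.

The number of all rational Borel subalgebras containing $X$ is $1$ modulo $p$, since they are the fixed points of a $p$-group on $\Gamma/B(\Fq)$. Those with vanishing $\al$-coordinate lie on the lines of type $\al$ in the Springer fibre, and these lines are disjoint. Hence $n_\al(X)\equiv1-l_\al$ modulo $p$, where $l_\al$ is the number of rational lines of type $\al$.

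Take $\al$ short and $\be$ long. For regular $X$ we get $(n_\al,n_\be)=(1,1)$. For subregular $X$, the Springer fibre has one line of type $\al$. It has two lines of type $\be$, or three in type $G_2$ \cite[3.10]{St}. In type $G_2$, choose $X$ in the four-dimensional space $\g_1$ of the grading by $\ta^\vee$, as a binary cubic with three distinct rational zeros. Then all three lines are rational. In every case $l_\al=1$ and $l_\be\in\{0,2,3\}$. Thus $n_\al\equiv0$ and $n_\be\not\equiv0$, so $z_\al$ and $z_\be$ are linearly independent.
\end{proof}

\section{Types $B_n$, $D_n$, $E_6$ and $E_7$}

We turn to the cosets $\chi\neq Q$. Below, the \emph{cost} of $\mu$ is the lower bound $p\pr{\mu}{\tau}-\|\mu\|_\tau-n_\tau$ obtained from \eqref{main} with $\phi=\|\cdot\|_\tau$. A cycle contributes to $K_\chi$ only in degrees at least the sum of the costs of its terms.

\subsection{Type $D_n$, $n\geq4$.}\label{D}
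For $\chi=\om_1+Q$ take $\tau=2\ep_1$. The cost is at least $2(p-1)-(2n-2)=2p-2n$. Equality requires $\pr{\mu}{\tau}=2$ and $\Phi(w)=\Phi_{\om_1}$, so $\mu=\om_1$ and $w=w_\mu$. By Lemma \ref{adm}, the multiplicity is the dimension of the $SO_{2n-2}$-invariants in $S^{p-2n+1}(\mathbb C^{2n-2})$, which is one. By Proposition \ref{cyc}, if $\sigma\chi=\chi$, then $\opH^\bullet_\chi$ begins in degree $r(2p-2n)$, with dimension one.

For $n=4$ the same holds for each non-trivial coset fixed by $\sigma$. There are $3$, $1$ or $0$ of these, according as $\sigma$ has order $1$, $2$ or $3$.

For $n\geq5$ and $\mu$ in a half-spin coset, take $\tau=\ep_1+\dots+\ep_{n-1}\pm\ep_n$, with the sign of the last coordinate of $\mu$. Let $\phi$ be the sum of the absolute values of the coordinates, which bounds $\|\cdot\|_\tau$ for both signs. The cost is at least $n(p-n)/2$, which exceeds $2p-2n$.

\subsection{Type $E_7$.}
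Take $\tau=2\om_7^\vee$. Since $\mu\geq\om_7$, the cost is at least $3(p-1)-27=3p-30$. As in Section \ref{D}, equality requires $\mu=\om_7$ and $w=w_\mu$. The multiplicity is the dimension of the $E_6$-invariants in $S^{3(p-19)/2}(\mathbb C^{27})$, which is one. So $\opH^\bullet_\chi$ begins in degree $r(3p-30)$, with dimension one. This degree is less than $r(2p-3)$ for $p=19,23$, and greater otherwise.

\subsection{Type $B_n$, $n\geq3$.}
Let $m$ be the even number among $n$ and $n+1$. Take $\tau=\ep_1+\dots+\ep_n+(m-n)\ep_n$, which is admissible and has $n_\tau=m(m-1)/2$. The cost of $\om_n$ is $m(p-m)/2$, and every other dominant weight in its coset has larger cost.

Put $l=(p-2n-1)/2$ and $j=lm/2$. Then $\la_{\om_n}=(2l+1)\om_n$, and the pair $(w_{\om_n},j)$ has degree $m(p-m)/2$. Equality in \eqref{main} requires $\Phi(w)$ to contain all $\ep_i+\ep_{i'}$. Apart from $w_{\om_n}$ this allows only one element, of length one less, and parity excludes it.

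Since $\om_n$ is the only weight of the spin module at which $\tau$ is maximal, Lemmas \ref{syz}(c) and \ref{ineq} give
\[
[M^{\om_n}_j:\la_{\om_n}]\leq[S^j:2l\om_n]\leq1.
\]
The Pfaffians of size $m$ provide a highest weight vector $f\in S^{m/2}$ of weight $2\om_n$. This highest weight occurs in no lower degree, so $f$ is non-zero on $\mathcal N$. As $M^{\om_n}$ is torsion-free, multiplication by $f^l$ shows that the multiplicity is one.

Thus $\opH^\bullet_\chi$ begins in degree $rm(p-m)/2$, with dimension one. For $m=4$ this degree is $r(2p-8)$. For $m=6$ it is $r(3p-18)$, which is less than $r(2p-3)$ for $p\leq13$ and greater otherwise. For $m\geq8$ it exceeds $r(2p-3)$, because $p\geq2m-1$.

\subsection{Type $E_6$.}\label{E6}
Let $\tau=4\om_1^\vee-2\om_6^\vee$ and $\tau'=4\om_6^\vee-2\om_1^\vee$. Both are admissible and $W$-conjugate to the dominant coweight $\tau+\tau'$. Eight positive roots pair to $4$ with $\tau$ and eight pair to $2$, so $n_\tau=32$. The values of $(\tau,\tau')$ on $\om_1,\dots,\om_6$ are
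\[
(4,0),\quad(2,2),\quad(4,2),\quad(4,4),\quad(2,4),\quad(0,4).
\]
Let $x\geq y$ be the two values on $\mu\notin Q$. With the better of the two coweights, the cost is $(p-1)x-y-32$. It equals $4p-36$ for $\om_1$ and $\om_6$, and it is larger when $x\geq6$. The only other weights are $\om_3$ and $\om_5$. Since $\al_1\notin\Phi_{\om_3}$, the first inequality in \eqref{main} improves the cost of $\om_3$ to $4p-35$, and similarly for $\om_5$.

For $p\geq17$ one has $4p-36>2p-3$. For $p=13$, degree $16r$ arises only from $\la_\mu=\mu\in\{\om_1,\om_6\}$ and $j=0$. The cycle is then constant, so $\sigma=1$, and the two cosets contribute one dimension each. If $p=13$ and $\sigma\neq1$, no coset $\chi\neq Q$ satisfies $q\chi=\sigma\chi$.

\section{Type $A_{N-1}$, $N\geq3$}

Identify $X(T)/Q$ with $\mathbb Z/N$, so that $\om_m$ has class $m$. Put $N_m=m(N-m)$. For $\Gamma=SL_N^\pm(q)$, cycles of class $m$ exist exactly when $N$ divides $(q\mp1)m$.

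\subsection{The Weight $\om_1$.}\label{hooks}
The weights $p\om_1+w\cdot0$ are the hooks $(p-\ell,1^\ell)$, where $\ell=\ell(w)<N$. The series $\sum_j[M_j^\nu:\la]z^j$ is a Kostka--Foulkes polynomial. Write $\nu$ as a partition of $p$ with $l\leq N$ rows. For a hook this polynomial is
\[
z^{\,n(\nu)-\ell l+\ell(\ell+1)/2}\binom{l-1}{\ell}_{\!z},\qquad n(\nu)=\sum_i(i-1)\nu_i;
\]
see \cite{Ki,BJ}. Since $2n(\nu)=(N-1)p-\pr{\nu}{2\rho^\vee}$, it follows that
\begin{equation}\label{hook}
c_0(\om_1,\nu)\geq(N-1)(p-N+1)-\pr{\nu}{2\rho^\vee}.
\end{equation}

Let $N=3$. The argument of Section \ref{E6}, with $\tau=4\om_1^\vee-2\om_2^\vee$, gives the cost $(p-1)x-y-4$. This is $2p-6$ for $\om_1$ and $\om_2$, and at least $4p-12$ for the other weights outside $Q$. Equality requires $w=w_\mu$, and the hook formula then gives multiplicity one. So if $3\mid q\mp1$, each of the two cosets begins in degree $r(2p-6)$, with dimension one.

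\subsection{Reduction to Minuscule Cycles.}\label{red}
Let $N\geq4$. Write $p-1=N(1+b)$, where $b\geq0$ is rational. Following \cite[6.3]{BNP1}, set
\[
\|\nu\|=\max_l\pr{\nu}{2\om_l^\vee},\qquad d(\mu,\nu)=c_0(\mu,\nu)+\|\nu\|-\|\mu\|.
\]
Write a weight $\mu$ of class $m$, $0<m<N$, as an integer vector with sum $m$. Suppose that it has $l$ positive entries, with sum $s$. Then $s\geq\max(l,m)$ and $\|\mu\|=2(s-lm/N)$. Now \eqref{main} with $\tau=2\om_l^\vee$ gives
\begin{equation}\label{g}
\begin{gathered}
d(\mu,\nu)\geq(1+2b)N_m+g(\mu),\\
g(\mu)=N(2s-l-m)+(l-m)^2+2b(Ns-lm-N_m).
\end{gathered}
\end{equation}
One has $g(\om_m)=0$, and $g(\mu)\geq N+1+4b$ for $\mu\neq\om_m$.

Up to sign, the classes in a cycle run $r/|O|$ times through an orbit $O\subseteq\{1,\dots,\lfloor N/2\rfloor\}$ of multiplication by $p$. Put $c_m=c_0(\om_m,\om_{pm})$, with indices read modulo $N$, and
\[
U_O=(1+2b)\sum_{m\in O}N_m,\qquad C_O=\sum_{m\in O}c_m.
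\]
Then $C_O\geq U_O$. Let $g_O=N+1+4b$ if $|O|>1$, and let $g_O$ be half of this if $|O|=1$.

\begin{lem}
A cycle with orbit $O$ contributes only in degrees at least $\frac r{|O|}\min(C_O,\,U_O+g_O)$. If $C_O<U_O+g_O$, then only cycles of minuscule weights attain this bound.
\end{lem}

\begin{proof}
Take $x$ with $U_O\leq x\leq C_O$ and $x<U_O+g_O$. Choose numbers $s_m\geq0$, $m\in O$, with sum $x-U_O$ and with $d(\om_m,\om_{pm})\geq(1+2b)N_m+s_m$. A step between minuscule weights supplies its own $s_m$. By \eqref{g}, a non-minuscule term supplies strictly more than the $s_m$ of the two adjacent steps together. So the cycle has degree at least $rx/|O|$, and the inequality is strict if some term is not minuscule.
\end{proof}

Besides \eqref{hook}, we have the following case of \eqref{main}:
\begin{equation}\label{cm}
c_m\geq(2p/N-1)N_m-\pr{\om_{pm}}{2\om_m^\vee}.
\end{equation}
Equality requires $w=w_{\om_m}$, and the multiplicity is then given by Lemma \ref{adm} with $L$ of type $GL_m\times GL_{N-m}$. By Cauchy's formula, equality holds with multiplicity one in these three cases:
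\begin{itemize}
\item $p=N+1$, where $c_m=N_m$;
\item $p=N+2$ and $2m<N$, where $c_m=N_m+2m$;
\item $N=4$ and $m=2$, where $c_2=2p-6$.
\end{itemize}

\subsection{The Cases $p=N+1$ and $N=4$.}
Let $p=N+1$. Every orbit is a single class $m$, and $C_O=U_O=N_m$. So each class that supports cycles begins in degree $rN_m$, with dimension one. For $SL_N$ the minimum is $r(p-2)$, attained by $m=\pm1$. For $SU_N$ only $m=N/2$ occurs. The number $N^2/4$ equals $4$ and $9$ for $N=4$ and $6$, and it exceeds $2p-3$ for $N\geq10$.

Let $N=4$ and $p\geq7$. For $O=\{2\}$ one has $C_O=U_O=2p-6$, so this class begins in degree $r(2p-6)$, with dimension one. For $O=\{1\}$, both $C_O\geq3p-12$ and $U_O+g_O=\frac{11}2+8b$ exceed $2p-6=4+8b$.

From now on let $N\geq5$ and $p>N+1$. Put $D_0=2p-3=2N-1+2Nb$.

\subsection{The Orbit $\{1\}$.}
We show that every cycle with $O=\{1\}$ has degree greater than $rD_0$. Here $a=p-N$ is at least $N-1$, and $a\geq6$ if $N=5$. Inequality \eqref{g} reads
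\[
d(\mu,\nu)-D_0\geq g(\mu)-(N+2b).
\]
Call $\om_2+\om_{N-1}$ and its dual \emph{special}. A special weight has $g=N+1+2b(N-1)$. Every other non-minuscule weight of class $\pm1$ has $g\geq2N+2bN>2(N+2b)$. So $d(\mu,\nu)>D_0$ whenever $\mu$ is not minuscule.

Now let $\mu$ be minuscule, with successor $\nu$. If $\nu$ is minuscule, \eqref{hook} gives $d(\mu,\nu)\geq(N-1)a>D_0$. If $\nu$ is special, it gives
\[
d(\mu,\nu)-D_0\geq(N-3)a-4N+7\geq-2,
\]
while the next step exceeds $D_0$ by at least $1+2b(N-2)>2$. For any other $\nu$, the deficit is at most $N+2b$, and the next step exceeds $D_0$ by more than that. This proves the claim.

\subsection{The Remaining Orbits.}
By Lemma \ref{red}, only orbits with $U_O\leq|O|D_0$ matter. Since $b>0$, the mean of $N_m$ over such an orbit is less than $2N-1$.

Let $N\geq11$. If $1\notin O$, this forces $O=\{2\}$. Then $N$ divides $2(p\pm1)$, so $b\geq\frac12-\frac2N$ and $U_O-D_0=(2N-8)b-3>0$. If $1\in O$ and $|O|>1$, then $O$ is a subgroup of $(\mathbb Z/N)^\times/\pm1$. For $N\geq14$, either it contains some $m\geq5$, or it is $\{1,4\}$ with $N=15$ or $17$. In both cases the mean is at least $2N-1$. The same holds for $N=11,12,13$ by inspection.

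For $5\leq N\leq10$, the orbits $O\neq\{1\}$ with $U_O\leq|O|D_0$ are as follows.
\[
\begin{array}{c|c|c|c|c|c}
N&p&O&U_O&C_O&|O|D_0\\ \hline
5&7&\{1,2\}&14&=6+10&22\\
9&11&\{1,2,4\}&154/3&=10+18+28&57\\ \hline
5&p\geq13,\ p\equiv\pm2\ (5)&\{1,2\}&4p-14&\geq(4p-22)+24&4p-6\\
5&11&\{2\}&18&\geq20&19\\
6&11&\{2\}&56/3&\geq20&19\\
7&11&\{1,2,3\}&52&\geq18+20+24&57\\
8&11&\{2\}&18&\geq20&19\\
8&11&\{1,3\}&33&\geq13+26&38\\
8&13&\{1,3\}&44&\geq27+33&46\\
10&13&\{1,3\}&42&\geq15+33&46
\end{array}
\]
The entries for $C_O$ come from \eqref{hook} and \eqref{cm}, with two exceptions. For $(N,p)=(5,11)$, the bound $c_2\geq20$ is proved in \cite[6.12]{BNP1}. For $(N,p)=(8,11)$, \eqref{cm} gives only $c_3\geq25$. Equality would require the fifth exterior power of $\mathbb C^5$ to occur in $S^5(\mathbb C^3\otimes\mathbb C^5)$, and it does not.

In the last eight rows both $C_O$ and $U_O+g_O$ exceed $|O|D_0$. These orbits therefore contribute nothing in degrees up to $r(2p-3)$. In the first two rows $C_O<U_O+g_O$, and the multiplicities are one. So if $N\mid q\mp1$, each class prime to $N$ begins in degree $8r$ or $56r/3$, respectively, with dimension one. There are four such classes for $N=5$ and six for $N=9$.

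\subsection{Proof of Theorem A}
By Propositions \ref{ade} and \ref{gen}, $\opH^i_Q=0$ for $0<i<r(2p-3)$. For the groups in the table, other than type $C_n$, Sections 5 and 6 give the least degree and the dimension contributed by the other cosets. That degree is less than $r(2p-3)$. For all remaining groups, the other cosets contribute nothing in degrees $\leq r(2p-3)$. The result then follows from Propositions \ref{ade}, \ref{gen} and \ref{two}. \qed

\section{Small Primes}

In this section $G$ is simply laced and adjoint, $\sigma=1$, and $p$ is any odd prime.

\subsection{A Lie Algebra Computation.}\label{lie}

\begin{lem}
Let $0\leq m\leq p-2$ and $m\equiv h-2$ modulo $p$. The $(m+1)\ta$-weight space of $\opH^{2m+1}(\ul,k)$ has dimension at most one if $p\geq h$, and it vanishes if $p<h$.
\end{lem}

\begin{proof}
Let $x\in\ul^*$ have weight $\ta$. Let $J\subseteq\ul^*$ be the span of the root vectors with $\pr{\be}{\ta^\vee}=1$. Then $\dim J=2(h-2)$, and $\Omega=dx\in\Lambda^2J$ is non-degenerate. A cochain of the given degree and weight has the form $x\wedge y$ with $y\in\Lambda^{2m}J$. If it is a cocycle, then $\Omega\wedge y=0$. For $p\geq h$ one has $m=h-2$, so $\Lambda^{2m}J$ is a line.

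Let $p<h$. Then $h-2\geq m+p>2m$. A symplectic basis of $J$ makes $\Lambda^\bullet J$ a direct sum of tensor powers of the natural $SL_2$-module. Here $\Lambda^iJ$ has weight $i-(h-2)$, and $\Omega$ acts as the raising operator. An indecomposable tilting $SL_2$-module is either simple of highest weight at most $p-2$, or free over $k[\Omega]/(\Omega^p)$. In the first case the kernel of $\Omega$ lies in exterior degrees $\geq h-2$. In the second it lies in the image of $\Omega^{p-1}$, hence in degrees $\geq2p-2$. Both bounds exceed $2m$, so $y=0$.
\end{proof}

\subsection{Proof of Theorem B}
The filtration that leads to \eqref{kun} exists for all $p$. In positive degrees only tuples with all $\la_t\neq0$ contribute. Each factor of \eqref{kun} equals $\Ext^\bullet_B(V(\la_t)^{(1)},\la_{t+1})$. Apply the Lyndon--Hochschild--Serre spectral sequence for $B_1\subseteq B$, and then the spectral sequence
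\[
S^j(\ul^*)^{(1)}\otimes\opH^a(\ul,k)\Rightarrow\opH^{2j+a}(U_1,k)
\]
of \cite[I.9.20]{Jan}. It follows that $\dim\opH^i(G(\Fq),k)$ is at most the total dimension of the spaces
\[
\bigotimes_{t=1}^r\ \Ext_B^{c_t}(V(\la_t),\zeta_t+\eta_{t+1})\otimes S^{j_t}(\ul^*)_{\zeta_t}\otimes\opH^{a_t}(\ul,k)_{\psi_t}.
\]
Here $\la_t+\psi_t=p\eta_t$ with $\eta_t\in Q$, and $i=\sum_t(c_t+2j_t+a_t)$.

Consider a non-zero term. Since $\la_t$ is dominant and non-zero, $\eta_t\neq0$, and so $|\eta_t|\geq2$. If $\Ext^c_B(V(\la),\xi)\neq0$, then some $R^l\ind_B^G\xi$ has a composition factor of highest weight $\geq\la$. By strong linkage this gives $|\la|\leq|\xi|$. Also $\psi_t$ is a sum of $a_t$ distinct roots, so $|\psi_t|\leq a_t+1$. Hence
\[
p|\eta_t|\leq|\la_t|+|\psi_t|\leq2j_t+|\eta_{t+1}|+a_t+1.
\]
Summing over $t$ gives $i\geq r(2p-3)$.

Suppose that $i=r(2p-3)$. Then $c_t=0$, $|\eta_t|=2$ and $a_t+2j_t=2p-3$ for all $t$. The first tensor factor is one-dimensional, and
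\[
\la_t=\zeta_t+\eta_{t+1},\qquad p\eta_t=\psi_t+\zeta_t+\eta_{t+1}.
\]
Fix an expression of $\psi_t$ as a sum of $a_t$ distinct positive roots. Let $\be$ be any root with $\pr{\eta_t}{\be^\vee}=2$. Pairing the last equation with $\be^\vee$ shows that $\zeta_t=j_t\be$ and $\pr{\eta_{t+1}}{\be^\vee}=2$. It also shows that $\be$ is a summand of $\psi_t$, and that every summand pairs positively with $\be^\vee$. In particular, no two such roots $\be$ are orthogonal.

We claim that $\eta_t=\be$. Otherwise $\eta_t-\be$ is a non-zero element of $Q$ orthogonal to $\be$. Choose a root $\gamma$ with $\pr{\eta_t-\be}{\gamma^\vee}\geq2$. After applying $s_\be$ we may assume that $\pr{\be}{\gamma^\vee}\geq0$. Then $|\eta_t|=2$ forces $\pr{\be}{\gamma^\vee}=0$ and $\pr{\eta_t}{\gamma^\vee}=2$, a contradiction.

So all $\eta_t$ equal a single root $\be$. Since $\la_t=(j_t+1)\be$ is dominant, $\be=\ta$. Put $m=p-2-j_t$. Then $a_t=2m+1$ and $\psi_t=(m+1)\ta$.

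The weight $\la_t$ is linked to $p\la_{t-1}$, and therefore to $0$. Comparing the norms of $\la_t+\rho$ and $\rho$ gives $(j_t+1)(j_t+h)\equiv0$ modulo $p$, that is, $m\equiv h-2$. All the data are now determined. By Lemma \ref{lie}, $\opH^{r(2p-3)}(G(\Fq),k)$ vanishes if $p<h$, and it has dimension at most one if $p\geq h$. In the latter case it is non-zero by \cite{Sp1}. \qed

\subsection{The General Linear Group.}
The centre of $GL_n(\Fq)$ has order prime to $p$, so $GL_n(\Fq)$ and $PGL_n(\Fq)$ have the same cohomology. Theorem B, together with the case $p=2$ proved in \cite{Sp2}, gives the following.

\begin{cor}
For all $n\geq2$ and all $q=p^r$, the group $\opH^{r(2p-3)}(GL_n(\Fq),k)$ is one-dimensional if $n\leq p$, and zero if $n>p$.
\end{cor}

\end{document}
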